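\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\bS}{\mathbb{S}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cI}{\mathscr{I}}
\newcommand{\cJ}{\mathscr{J}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\id}{\mathrm{id}}
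\newcommand{\St}{\mathrm{St}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\supp}{supp}

\title{Noetherianity of symmetric commutative bishuffle algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Khoroshkin's conjecture that, in characteristic zero, the quotient of the free commutative bishuffle algebra on one generator by any nonzero symmetric ideal is Noetherian. Stability under one of the two symmetric groups is enough. The conjecture follows from a criterion: a finitely generated twisted commutative algebra, in any finite number of sets of variables, is Noetherian as a shuffle algebra if and only if it grows at most exponentially. In that case all finitely generated modules are Noetherian and have D-finite Hilbert series. The criterion fails in every positive characteristic, where we construct a finitely generated twisted commutative algebra of exponential growth with an infinite ascending chain of symmetric ideals.
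\end{abstract}

\maketitle

{\small
\tableofcontents
}
\setcounter{section}{-1}

\section{Introduction}

The aim of this paper is to decide which symmetric commutative bishuffle algebras are Noetherian. These algebras were introduced by Khoroshkin \cite{K} as a linear setting for pattern avoidance.

The basic example is the free algebra $\cS$, with components $\cS(n)=\kk\bS_n$. An \emph{ideal} of $\cS$ is a sequence of subspaces $\cI(n)\subset\kk\bS_n$ closed under the linear maps that insert a row and a column into a permutation matrix, at prescribed places, with a $1$ at their intersection. It is \emph{symmetric} if each $\cI(n)$ is a two-sided ideal of the group algebra. An algebra is \emph{Noetherian} if all its ideals, symmetric or not, are finitely generated. Infinite antichains of permutations show that $\cS$ is not Noetherian.

Let $\kk$ have characteristic zero. Khoroshkin proved that $\cS/\cI$ is Noetherian when $\cI$ contains an antisymmetrizer $e_k=\sum_{\sigma\in\bS_k}\sgn(\sigma)\sigma$ or a symmetrizer \cite[Theorem~3.4]{K}, and conjectured the same for every nonzero symmetric ideal \cite[Conjecture~3.10]{K}. The conjecture amounts to the Noetherianity of the algebras $\cA_{k,l}=\bigoplus_n\End_{\mathfrak{gl}(k|l)}\bigl((\kk^{k|l})^{\otimes n}\bigr)$. The proof in \cite{K} combines the Gr\"obner method of Sam and Snowden \cite{SS-Gr} with a Reynolds operator, and it leaves open all the cases with $k,l\ge1$. We prove the conjecture in a stronger form.

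\begin{introtheorem}[Theorem~\ref{thm:S}]\label{A}
Let $\cI\ne0$ be an ideal of $\cS$ whose components are all left ideals, or all right ideals, of the group algebras. Then $\cS/\cI$ and all its finitely generated modules are Noetherian. In particular, $\cA_{k,l}$ is Noetherian for all $k,l$.
\end{introtheorem}

The method applies to any finite set of generators, of any arities. It also allows any finite number of ordered sets, which we call \emph{colors}, in place of the rows and the columns. The symmetric algebras of this kind are the twisted commutative algebras in several sets of variables \cite{SS-tca}. We regard them as \emph{multishuffle} algebras, so that ideals and modules need only respect order-preserving maps. Such an algebra is \emph{hook-bounded} if, for some $k$, all the partitions occurring in it lie in the union of the first $k$ rows and the first $k$ columns.

\begin{introtheorem}[Proposition~\ref{prop:growth}, Corollary~\ref{cor:modules} and Theorem~\ref{thm:converse}]\label{B}
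For a finitely generated symmetric commutative multishuffle algebra $\cA$ over a field of characteristic zero, the following are equivalent:
\begin{enumerate}
\item $\cA$ is Noetherian;
\item every finitely generated $\cA$-module is Noetherian;
\item $\cA$ is hook-bounded;
\item the dimensions of the components of $\cA$ grow at most exponentially.
\end{enumerate}
\end{introtheorem}

If only symmetric submodules are considered, then Noetherianity under a bound on the number of rows is due to Snowden \cite{Sn13}, see also \cite[\S9]{SS-tca}, and the argument extends at once to hooks. That weaker property does not imply (3), since $\cS$ has it \cite{NSS}.

Our proof of (3)$\Rightarrow$(2) compares an arbitrary submodule with the symmetric submodule it generates. The hook condition gives a relation in a group algebra that moves any chosen letter into a chosen block of letters. This is a variant of the way Razmyslov \cite{Raz} and Zubrilin \cite{Zub} use Capelli identities. It shows that the two submodules share all elements having many consecutive blocks. The rest is cut into pieces satisfying relations of smaller degree, in analogy with the proof of Higman's lemma \cite{Hig} by induction on the alphabet. For (1)$\Rightarrow$(3) we use results of Bik, Draisma, Eggermont and Snowden \cite{BDES,Dr,Sn20} to carry an antichain of permutations into any algebra that is not hook-bounded.

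The same induction controls dimensions.

\begin{introtheorem}[Theorem~\ref{thm:hilbert}]\label{C}
Under the conditions of Theorem~\ref{B}, every finitely generated $\cA$-module has a D-finite Hilbert series.
\end{introtheorem}

For symmetric modules with boundedly many rows this is a theorem of Sam and Snowden \cite[Theorem~6.1]{SS-H}. Finally, the hypothesis on the field in Theorem~\ref{B} cannot be removed.

\begin{introtheorem}[Theorem~\ref{thm:charp}]\label{D}
Over every field of positive characteristic there is a finitely generated twisted commutative algebra of at most exponential growth with an infinite strictly ascending chain of symmetric ideals.
\end{introtheorem}

The closest earlier examples are Ganapathy's non-Noetherian algebras in polynomial representations of $GL_\infty$ \cite{G1,G2}. In positive characteristic such algebras are not equivalent to twisted commutative algebras, and those examples rest on Frobenius twists and $p$-th powers; see the discussion in \cite[\S1]{G1}. We know of no earlier example among twisted commutative algebras. Whether Theorem~\ref{A} itself holds in positive characteristic is left open.

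\subsection{Organization of the paper}
Section~\ref{sec:defs} sets up the language and relates hooks, identities and growth. Section~\ref{sec:noeth} proves that hook-bounded algebras are Noetherian and deduces Theorem~\ref{A}. Section~\ref{sec:converse} proves the converse. Sections~\ref{sec:hilbert} and~\ref{sec:charp} contain the proofs of Theorems~\ref{C} and~\ref{D}.

\section{Symmetric commutative multishuffle algebras}\label{sec:defs}

The field $\kk$ has characteristic zero except in Section~\ref{sec:charp}. We write $[n]=\{1,\dots,n\}$, and $V_\lambda$ for the irreducible representation of $\bS_n$ indexed by $\lambda\vdash n$.

\subsection{Algebras and modules}
A \emph{colored set} is a finite set with a decomposition $I=I_1\sqcup\dots\sqcup I_r$. It is \emph{ordered} if each $I_c$ is totally ordered. Maps of colored sets always preserve colors. A \emph{collection} $\cM$ is a functor from ordered colored sets and order-preserving bijections to vector spaces. It is determined by its components $\cM(\bn)$ of \emph{arity} $\bn=(|I_1|,\dots,|I_r|)$. Collections have the tensor product
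\[
(\cM\boxtimes\cN)(I)=\bigoplus_{I=J\sqcup K}\cM(J)\otimes\cN(K).
\]

\begin{definition}
A \emph{commutative multishuffle algebra}, or simply an \emph{algebra}, is a commutative monoid $\cA$ for $\boxtimes$ with $\cA(\varnothing)=\kk$. Modules, submodules and ideals are taken in the category of collections. An algebra or a module is \emph{symmetric} if it is defined on unordered colored sets and all their bijections, and its products are natural for these bijections.
\end{definition}

The commutative bishuffle algebras of \cite{K} are the algebras with $r=2$ that vanish unless $|I_1|=|I_2|$. The component $\cS(I)$ is spanned by the bijections $I_2\to I_1$, and the product is the disjoint union.

The submodule generated by $f\in\cM(J)$ is spanned on $I$ by the products
\begin{equation}\label{eq:term}
\iota_*f\cdot a,\qquad \iota\colon J\hookrightarrow I,\quad a\in\cA(I\setminus\iota(J)),
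\end{equation}
where $\iota$ preserves the orders and $\iota_*$ is the transport along $\iota$. If $\cM$ is symmetric, allowing all injections $\iota$ gives the symmetric submodule generated by $f$. A submodule is never assumed to be symmetric unless we say so, and a module is \emph{Noetherian} if all its submodules are finitely generated. Since symmetric groups are finite, finite generation of a symmetric algebra or module has the same meaning with or without the use of permutations.

\subsection{Hooks and identities}
Let $\cM$ be a symmetric collection. If $V_{\lambda^1}\otimes\dots\otimes V_{\lambda^r}$ occurs in some $\cM(\bn)$, we call $\lambda^c$ a \emph{shape} of $\cM$ in color $c$. The \emph{Durfee size} of a partition is the side of the largest square it contains. Thus $\cM$ is hook-bounded if and only if its shapes have bounded Durfee size. In a symmetric module, multiplication can only enlarge shapes, by the branching rule.

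For $g\in\kk\bS_d$ and an injection $\beta\colon[d]\to I_c$, let $g_\beta$ be the operator on $\cM(I)$ obtained by letting $\bS_d$ permute the image of $\beta$.

\begin{definition}
A nonzero $g\in\kk\bS_d$, $d\ge1$, is an \emph{identity of degree $d$} of $\cM$ in color $c$ if $g_\beta\cM(I)=0$ for all $I$ and $\beta$.
\end{definition}

\begin{lemma}\label{lem:identity}
A symmetric collection is hook-bounded if and only if it has an identity in each color.
\end{lemma}

\begin{proof}
The identities of degree $d$ in color $c$, together with zero, form a two-sided ideal of $\kk\bS_d$. By the branching rule, this ideal contains the block of $\mu\vdash d$ if and only if no shape in color $c$ contains $\mu$. Every $\mu$ is contained in a square.
\end{proof}

\begin{lemma}\label{lem:free}
Over a hook-bounded symmetric algebra $\cA$, every finitely generated symmetric module is hook-bounded, and every finitely generated module is a quotient of such a module.
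\end{lemma}

\begin{proof}
In both cases the module is a quotient of a finite sum of modules $\cA\boxtimes\mathscr R$, where $\mathscr R$ is the regular representation placed in one arity $\bn$. A shape of $\cA\boxtimes\mathscr R$ in color $c$ is obtained from a shape of $\cA$ by adding $n_c$ cells.
\end{proof}

\subsection{Symmetric submodules and growth}
For super vector spaces $W_1,\dots,W_r$ put
\[
\cM\{W_1,\dots,W_r\}=\bigoplus_{\bn}\cM(\bn)\otimes_{\bS_{n_1}\times\dots\times\bS_{n_r}}\bigl(W_1^{\otimes n_1}\otimes\dots\otimes W_r^{\otimes n_r}\bigr),
\]
and write $\cM\{W\}$ when all $W_c$ equal $W$. This is an exact symmetric monoidal functor of the symmetric collection $\cM$. By the hook theorem \cite{BR}, $V_\lambda$ occurs in a tensor power of $\kk^{k|k}$ if and only if $\lambda$ has Durfee size at most $k$. The next proposition is Snowden's argument \cite[\S2]{Sn13}, with a super vector space in place of an ordinary one.

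\begin{proposition}\label{prop:sym}
Let $\cM$ be a finitely generated hook-bounded symmetric module over a finitely generated symmetric algebra $\cA$. Then every symmetric submodule of $\cM$ is finitely generated.
\end{proposition}

\begin{proof}
Let $k$ bound the Durfee sizes of the shapes of $\cM$, and let $W=\kk^{k|k}$. The supercommutative ring $\cA\{W\}$ is finitely generated, so its finitely generated module $\cM\{W\}$ is Noetherian. No nonzero symmetric subquotient of $\cM$ vanishes on $W$. Hence $\cN\mapsto\cN\{W\}$ preserves strict inclusions of symmetric submodules.
\end{proof}

\begin{proposition}\label{prop:growth}
A finitely generated symmetric algebra $\cA$ is hook-bounded if and only if there is $C\ge1$ with $\dim\cA(I)\le C^{|I|}$ for all $I$.
\end{proposition}

\begin{proof}
First, let $k\ge1$ bound the Durfee sizes. The length of $\cA(\bn)$ is at most the dimension of the part of degree $\bn$ of the finitely generated ring $\cA\{\kk^{k|k}\}$, which is polynomially bounded. Each shape $\lambda$ satisfies $\dim V_\lambda\le(2k)^{|\lambda|}$. This gives the exponential bound.

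Second, assume the bound; we count dimensions as Regev does in \cite{Reg}. Let $\cA$ be generated on sets with at most $m$ elements. In a product of generators, at most $d$ factors meet the image of $\beta\colon[d]\to I_c$. So $g\in\kk\bS_d$ is an identity, or zero, as soon as $g_\beta\cA(I)=0$ whenever $|I|\le md$. Up to isomorphism there are at most $(md+1)^r$ such pairs $(I,\beta)$. They impose at most $(md+1)^rC^{2md}$ linear conditions on $g$, which is less than $d!$ for large $d$. Now apply Lemma~\ref{lem:identity}.
\end{proof}

\section{Hook-bounded algebras are Noetherian}\label{sec:noeth}

In this section $\cA$ is a finitely generated symmetric algebra and $\cM$ is a finitely generated hook-bounded symmetric $\cA$-module. Choose an identity $g_c$ of degree $d_c$ in each color. After multiplying by a permutation we may assume that the unit of $\bS_{d_c}$ has a nonzero coefficient in $g_c$. Let
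\[
0\ne h_c\in\kk\bS_{d_c-1}
\]
be the sum of those terms of $g_c$ that fix the letter $d_c$. For instance, if $g_c=e_d$, then $h_c=e_{d-1}$.

Let $\bt=(t_1,\dots,t_r)\in\mathbb N^r$; we always require $t_c=0$ when $d_c=1$. For an ordered colored set $I$, let $\cM^\bt(I)$ be the sum of the images of all operators
\begin{equation}\label{eq:Pi}
\Pi=\prod_{c=1}^r\prod_{j=1}^{t_c}(h_c)_{\beta_{c,j}},
\end{equation}
where the injections $\beta_{c,j}\colon[d_c-1]\to I_c$ have images $B_{c,1}<\dots<B_{c,t_c}$. Here $B<B'$ means that all of $B$ precedes all of $B'$, so the factors of $\Pi$ commute. These spaces form a submodule $\cM^\bt\subset\cM$, in general not symmetric, and $\cM^{\mathbf 0}=\cM$.

\subsection{Moving letters into blocks}

\begin{lemma}\label{lem:exchange}
Suppose that $\cM$ is generated as a symmetric module by elements $f_1,\dots,f_s$ whose arities are at most $\bt$ in each color. Then $\cM^\bt$ lies in the submodule generated by $f_1,\dots,f_s$.
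\end{lemma}

\begin{proof}
The space $\cM(I)$ is spanned by the terms \eqref{eq:term}, where $f$ is one of the $f_i$, of arity $\bn\le\bt$, and $\iota$ consists of arbitrary injections $\iota_c\colon[n_c]\to I_c$. We must show that an operator \eqref{eq:Pi} sends such a term to a combination of terms with all $\iota_c$ increasing. A permutation $w$ of $I_c$ sends a term to a term, replacing $\iota_c$ by $w\iota_c$ and keeping the other injections. So we may treat one color at a time, and we omit it from the notation.

Call a term \emph{$j$-placed} if $\iota(i)\in B_i$ for all $i\le\min(j,n)$. We claim that $h_{\beta_j}$ sends a $(j-1)$-placed term to a combination of $j$-placed terms. This is clear if $j>n$ or $\iota(j)\in B_j$, since $h_{\beta_j}$ only permutes $B_j$. Otherwise, extend $\beta_j$ to an injection $\gamma\colon[d]\to I$ by $\gamma(d)=\iota(j)$. Since $g_\gamma=0$ on $\cM(I)$, we have
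\[
h_{\beta_j}=-(g-h)_\gamma .
\]
The right-hand side is a combination of permutations of $B_j\cup\{\iota(j)\}$ that move $\iota(j)$, and hence send it into $B_j$. They fix $\iota(i)$ for $i<j$, because $\iota(i)\in B_i$ and $\iota(i)\ne\iota(j)$. This proves the claim.

Applying it for $j=1,\dots,t$ gives $t$-placed terms. For these $\iota$ is increasing, since $n\le t$ and $B_1<\dots<B_t$.
\end{proof}

\subsection{Cutting a color}
Fix a color $c$ with $d_c\ge2$. For $J\subset I_c$ put
\[
\cM_J(I)=\sum_{\beta\colon[d_c-1]\hookrightarrow J}(h_c)_\beta\,\cM(I),\qquad\overline\cM(I)=\cM(I)/\cM_{I_c}(I).
\]
Then $\overline\cM$ is a symmetric quotient of $\cM$ with the identity $h_c$ in color $c$.

Introduce a new color $c'$. For a set $I$ colored with the enlarged list, let $I^\flat$ be obtained by changing the color $c'$ to $c$, and let $I^+=I^\flat\sqcup\{*\}$, where $*$ has color $c$. If $I$ is ordered, we order the color $c$ of $I^+$ by $I_{c'}<*<I_c$. Put
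\[
\cA'(I)=\cA(I^\flat),\qquad(\ini\cM)(I)=\cM_{I_{c'}\cup\{*\}}(I^+)\big/\cM_{I_{c'}}(I^+).
\]
Clearly $\cA'$ is a finitely generated symmetric algebra. For a submodule $\cN\subset\cM$, let $\overline\cN$ be its image in $\overline\cM$, and let $(\ini\cN)(I)$ be the image of $\cN(I^+)\cap\cM_{I_{c'}\cup\{*\}}(I^+)$ in $(\ini\cM)(I)$.

\begin{lemma}\label{lem:cut}
\begin{enumerate}
\item $\ini\cM$ is a finitely generated symmetric $\cA'$-module. It has the identities $g_1,\dots,g_r$ in the old colors and the identity $h_c$ in color $c'$.
\item $\ini\cN$ is a submodule of $\ini\cM$, and
\begin{equation}\label{eq:dim}
\dim\cN(I)=\dim\overline\cN(I)+\sum_{x\in I_c}\dim(\ini\cN)(I^x),
\end{equation}
where $I^x$ is obtained from $I$ by deleting $x$ and giving the color $c'$ to the elements of $I_c$ that precede $x$.
\item Let $t_c>0$, and let $\bt'$ be obtained from $\bt$ by lowering $t_c$ by one and putting $t'_{c'}=0$. If $\cN\supset\cM^\bt$, then $\ini\cN\supset(\ini\cM)^{\bt'}$.
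\end{enumerate}
\end{lemma}

\begin{proof}
First, $\cM'(I)=\cM(I^+)$ is a symmetric $\cA'$-module. It has the identities $g_1,\dots,g_r$, and also $g_c$ in color $c'$, so it is hook-bounded. The space $\cM(I^+)$ is spanned by products of one generator of $\cM$ with generators of $\cA$, and $*$ belongs to just one factor. Hence $\cM'$ is generated on sets of bounded size, and so it is finitely generated. Since $(h_c)_\beta(m)\cdot a=(h_c)_\beta(m\cdot a)$, the numerator and the denominator of $\ini\cM$ are symmetric submodules of $\cM'$. By Proposition~\ref{prop:sym}, $\ini\cM$ is finitely generated. The identity $h_c$ in color $c'$ holds by the definition of the denominator.

Second, if $I=J\sqcup K$ is ordered, then the order of $I^+$ restricts to that of $J^+$. So $I\mapsto\cN(I^+)$ is a submodule of $\cM'$, and $\ini\cN$ is a submodule of $\ini\cM$. For an ordered set $I$ with the old colors, the spaces $\cM_J(I)$, with $J$ running over the initial segments of $I_c$, form a filtration of $\cM_{I_c}(I)$. It starts with $\cM_\varnothing(I)=0$, because $d_c\ge2$, and its successive quotients are the spaces $(\ini\cM)(I^x)$. Intersecting it with $\cN(I)$ gives \eqref{eq:dim}.

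Finally, $(\ini\cM)^{\bt'}(I)$ is spanned by the classes of the elements $\Pi\,(h_c)_\beta\,m$, where $m\in\cM(I^+)$, the image of $\beta$ lies in $I_{c'}\cup\{*\}$, and $\Pi$ is an operator \eqref{eq:Pi} for $\bt'$. The image of $\beta$ precedes all blocks of $\Pi$ of color $c$. So this element lies in $\cM^\bt(I^+)\subset\cN(I^+)$, and it equals $(h_c)_\beta\Pi m\in\cM_{I_{c'}\cup\{*\}}(I^+)$.
\end{proof}

\subsection{The induction}

\begin{theorem}\label{thm:main}
Every finitely generated hook-bounded symmetric module over a finitely generated symmetric algebra is Noetherian.
\end{theorem}

\begin{proof}
Call the multiset $\{d_1,\dots,d_r\}$ of the degrees of the chosen identities the \emph{type}. Of two types, the smaller is the one that contains fewer copies of the largest number whose multiplicities differ. This is a well-order, and replacing one entry by finitely many smaller ones lowers the type. We use induction on the type, for all algebras and all numbers of colors at once. Number the colors of $\cM$ so that $d_1\le\dots\le d_r$.

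First, we prove the following statement by induction on $t_1+\dots+t_r$.
\begin{itemize}
\item[$(*)$] Let $\cL$ be a finitely generated hook-bounded symmetric module over a finitely generated symmetric algebra, with the colors $1,\dots,r$ and possibly some extra colors. Suppose that $g_1,\dots,g_r$ are identities of $\cL$ in the colors $1,\dots,r$, and that each extra color has an identity whose degree is less than every $d_c$ with $t_c>0$. Extend $\bt$ by zero to the extra colors. Then $\cL/\cL^\bt$ is Noetherian.
\end{itemize}
For $\bt=\mathbf0$ the quotient is zero. Otherwise cut the smallest color $c$ with $t_c>0$. The type of $\overline\cL$ is obtained from that of $\cM$ by replacing $d_c$ with smaller numbers, so $\overline\cL$ is Noetherian. The new color of $\ini\cL$ has an identity of degree $d_c-1$. By the choice of $c$, this is less than every $d_b$ with $t_b>0$. So $(*)$ applies to $\ini\cL$ and $\bt'$. Now let $\cN_1\subset\cN_2\subset\cdots$ be submodules of $\cL$ containing $\cL^\bt$. The chain $\overline\cN_i$ stabilizes, and so does the chain $\ini\cN_i$, by Lemma~\ref{lem:cut}(3). By \eqref{eq:dim}, the chain $\cN_i$ stabilizes. This proves $(*)$.

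Second, let $\cN\subset\cM$ be any submodule, and let $\cL$ be the symmetric submodule it generates. By Proposition~\ref{prop:sym}, $\cL$ is generated as a symmetric module by finitely many nonzero elements $f_1,\dots,f_s$ of $\cN$. Let $\bt$ be the componentwise maximum of their arities. If $d_c=1$, then $\cM(I)=0$ for $I_c\ne\varnothing$, so $t_c=0$ as required. Let $\cN_0$ be the submodule generated by $f_1,\dots,f_s$. By Lemma~\ref{lem:exchange},
\begin{equation}\label{eq:sandwich}
\cL^\bt\subset\cN_0\subset\cN\subset\cL .
\end{equation}
By $(*)$, with no extra colors, $\cN/\cN_0$ is finitely generated. Hence so is $\cN$.
\end{proof}

Together with Lemma~\ref{lem:free}, this gives the implication (3)$\Rightarrow$(2) of Theorem~\ref{B}.

\begin{corollary}\label{cor:modules}
Every finitely generated module over a finitely generated hook-bounded symmetric algebra is Noetherian.
\end{corollary}

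\subsection{Quotients of the algebra of permutations}

\begin{theorem}\label{thm:S}
Let $\cI\ne0$ be an ideal of $\cS$ whose components are all left ideals, or all right ideals, of the group algebras. Then every finitely generated $\cS/\cI$-module is Noetherian.
\end{theorem}

\begin{proof}
We treat left ideals; the other case is the same. Let $\pi$ be the lexicographically largest permutation in some nonzero element of $\cI$. The quotient $\kk\bS_n/\cI(n)$ is spanned by the permutations avoiding $\pi$ \cite[\S4.2]{K}. By the theorem of Marcus and Tardos \cite{MT}, there are at most $C^n$ of these, for some $C$. The annihilator of the left module $\kk\bS_n/\cI(n)$ is therefore a two-sided ideal of codimension at most $C^{2n}$, and it lies in $\cI(n)$. For large $n$ it is nonzero, so $\cI$ contains a block $\End(V_\mu)$.

The ideal $\cJ$ generated by this block is symmetric, and no shape of $\cS/\cJ$ contains $\mu$ \cite[Proposition~2.3]{K}. So $\cS/\cJ$ is hook-bounded. Since $\cS/\cI$ is a quotient of it, Corollary~\ref{cor:modules} applies.
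\end{proof}

\section{Noetherian algebras are hook-bounded}\label{sec:converse}

In this section we prove the remaining implication (1)$\Rightarrow$(3) of Theorem~\ref{B}. Section~\ref{sec:diagrams} constructs a substitute for the monomials of an element. Section~\ref{sec:antichain} uses it to turn an antichain of permutations into an ideal that is not finitely generated.

We quote two results. Let $U=\kk^\infty$. A \emph{$GL$-algebra} is a commutative algebra on which $GL(U)$ acts by automorphisms, as a polynomial representation.

\begin{theorem}[Draisma \cite{Dr}; Bik--Draisma--Eggermont--Snowden \cite{BDES}]\label{thm:BDES}
Let $R$ be a $GL$-algebra generated by finitely many orbits. Then $R$ has finitely many minimal primes $\mathfrak p$, and they are $GL(U)$-stable. Each $R/\mathfrak p$ embeds equivariantly into $R_0\otimes\Sym(P)$, where $R_0$ is a reduced finitely generated algebra with trivial action and $P$ is a polynomial representation of finite length.
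\end{theorem}

The assertions on minimal primes are proved in \cite[\S2]{Sn20} using \cite{Dr}. The last assertion is the unirationality theorem of \cite{BDES}.

\begin{theorem}[Snowden {\cite[\S3]{Sn20}}]\label{thm:nil}
Let $A$ be a commutative algebra in polynomial functors over $\mathbb Q$, and let $Y\subset A$ be a subfunctor of finite length. If all elements of $Y(\mathbb Q^{a|b})$ are nilpotent, for all $a,b$, then $Y^N=0$ for some $N$.
\end{theorem}

\subsection{Diagrams}\label{sec:diagrams}
Suppose we are given a finite set of \emph{labels}, each with a nonempty sequence of colors. A \emph{diagram} on a colored set $I$ is a partition of $I$ into words, each word carrying a label whose sequence of colors is that of its letters.

\begin{lemma}\label{lem:diagrams}
Let $\cA$ be a finitely generated symmetric algebra that is not hook-bounded and whose symmetric ideals are finitely generated. Then, for a suitable finite set of labels, one can attach to each $a\in\cA(I)$ a set $\supp(a)$ of diagrams on $I$, compatibly with bijections, so that:
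\begin{enumerate}
\item the support of a linear combination lies in the union of the supports of its terms;
\item $\supp(a\cdot b)=\{\Delta\sqcup\Delta':\Delta\in\supp(a),\ \Delta'\in\supp(b)\}$;
\item some support contains a diagram with a word of length at least two.
\end{enumerate}
\end{lemma}

\begin{proof}
First, let $R=\cA\{U\otimes\kk^{1|1}\}$. Its odd elements generate a nil ideal, and Theorem~\ref{thm:BDES} applies to the quotient. We absorb the trivial summands of $P$ into $R_0$, embed $R_0$ into a finite product of fields, and embed $P$ into a sum of tensor powers of $U$. This gives finitely many equivariant homomorphisms
\[
\psi\colon R\to\mathbb K_\psi\otimes\Sym(U^{\otimes n_1}\oplus\dots\oplus U^{\otimes n_s}),\qquad n_i\ge1,
\]
with fields $\mathbb K_\psi\supset\kk$, such that the intersection of their kernels is nil. We may use the same numbers $n_i$ for all $\psi$. Let $k$ of them be equal to $1$.

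Second, we claim that the image of some $\psi$ is not contained in $\mathbb K_\psi\otimes\Sym(U^{\oplus k})$. Suppose otherwise. Let $\cJ\subset\cA$ be the symmetric ideal formed by the isotypic components having a shape of Durfee size greater than $k$. Since $\cJ\{\kk^{k|k}\}=0$, all $GL(U)$-constituents of $\cJ\{U\otimes\kk^{1|1}\}$ have more than $k$ rows. Those of $\Sym(U^{\oplus k})$ have at most $k$ rows. So $\cJ\{U\otimes\kk^{1|1}\}$ lies in every kernel and is nil. Apply Theorem~\ref{thm:nil} to the functor $W\mapsto\cA\{W\otimes_{\mathbb Q}\kk\}$ and to the subfunctor spanned over $\mathbb Q$ by a finite generating set of $\cJ$. We get $\cJ^N=0$. Each $\cJ^i/\cJ^{i+1}$ is a finitely generated symmetric module over the hook-bounded algebra $\cA/\cJ$. By Lemma~\ref{lem:free}, $\cA$ is hook-bounded, a contradiction.

Finally, fix a homomorphism $\psi$ as in the claim. Given $I$, choose distinct basis vectors $u_z\in U$, $z\in I$. Let $\xi_0,\xi_1$ be an even and an odd basis vector of $\kk^{1|1}$. For $a\in\cA(I)$ and $\epsilon\colon I\to\{0,1\}$, let $a^\epsilon\in R$ be the class of $a\otimes\bigotimes_z(u_z\otimes\xi_{\epsilon(z)})$, which is defined up to sign. Then $\psi(a^\epsilon)$ is a polynomial in the variables $u_{z_1}\otimes\dots\otimes u_{z_{n_i}}\in U^{\otimes n_i}$, and each of its monomials uses every $z\in I$ once. We record such a variable as the word $z_1\cdots z_{n_i}$, labelled by $i$ and by the colors and the values of $\epsilon$ on its letters. Diagrams then correspond to pairs consisting of a function $\epsilon$ and a monomial. Let $\supp(a)$ consist of the pairs for which the monomial has a nonzero coefficient in $\psi(a^\epsilon)$.

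Property (1) is clear. Property (2) holds because $(a\cdot b)^\epsilon=\pm a^\epsilon b^\epsilon$, and the images of the two factors are polynomials in disjoint sets of variables. In characteristic zero the multilinear elements $a^\epsilon$ generate $R$ as a representation of $GL(U)$. So (3) follows from the choice of $\psi$.
\end{proof}

\subsection{An antichain}\label{sec:antichain}
We need a variant of the classical antichain used in \cite[Example~3.1]{K} that survives when points are replaced by clusters. For $j\ge4$, the inversion graph of the permutation
\[
2,\ \ 4,1,\ \ 6,3,\ \ \dots,\ \ 2j,2j-3,\ \ 2j-1
\]
is the path $2,1,4,3,\dots,2j,2j-1$. Insert the number $5/2$ just after $1$ and the number $2j-3/2$ just before $2j$. The only new inversions are $\{4,5/2\}$ and $\{2j-3/2,2j-3\}$. Let $\pi_j\in\bS_{2j+2}$ be the standardization of the result. Its inversion graph $T_j$, whose vertices we now index by positions, is a path with a leaf attached to the third vertex from each end.

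\begin{lemma}\label{lem:trees}
Let $\varphi$ be a nonconstant map from the vertices of $T_i$ to those of $T_j$. Suppose that two vertices with different images are adjacent if and only if their images are adjacent. Then $i=j$.
\end{lemma}

\begin{proof}
Let $X$ be a fiber with at least two elements. A vertex outside $X$ that is adjacent to one vertex of $X$ is adjacent to all of them, and such a vertex exists since $T_i$ is connected. As $T_i$ has no cycles, this vertex is unique and there are no edges inside $X$. So $X$ consists of leaves with a common neighbor, which $T_i$ does not have. Thus $\varphi$ identifies $T_i$ with a subtree of $T_j$. Each tree has two vertices of degree three, at distances $2i-5$ and $2j-5$, so $i=j$.
\end{proof}

\begin{theorem}\label{thm:converse}
A finitely generated symmetric algebra that is Noetherian is hook-bounded.
\end{theorem}

\begin{proof}
Suppose that $\cA$ is Noetherian and not hook-bounded, and take the supports of Lemma~\ref{lem:diagrams}.

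First, we choose a generator. The \emph{weight} of a diagram is the vector counting its words of each label. Let $\Gamma$ be the convex cone spanned by the finitely many weights of the diagrams in the supports of the generators of $\cA$. By (1) and (2), it contains the weights of all diagrams in all supports. It lies in the positive orthant, so it is spanned by its extreme rays. By (3), there are a generator $a\in\cA(E)$ and a diagram $\Delta\in\supp(a)$ whose weight $\omega$ spans an extreme ray and which has a word of length at least two. Let $\ell$ be the label of that word.

Second, we attach an element of $\cA$ to each $\pi\in\bS_n$. The \emph{kind} of a letter in a diagram is the pair formed by the label of its word and its place in that word; it determines the color. Let $a_\pi$ be the product of $n$ copies of $a$ on the set $I_\pi=E\times[n]$, and let $\Delta_\pi\in\supp(a_\pi)$ be the union of $n$ copies of $\Delta$. Order each color of $I_\pi$ by the kinds in $\Delta_\pi$, using a fixed order of the kinds. Order the elements $(z,s)$ of one kind by $s$, except for the kind $(\ell,2)$, where we order them by $\pi(s)$. Break the remaining ties by a fixed order of $E$.

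Since $\cA$ is Noetherian, there is a $j$ such that $a_{\pi_j}$ lies in the ideal generated by the $a_{\pi_i}$ with $\max(4,|E|)\le i<j$. Write $\pi=\pi_j\in\bS_n$. By (1) and (2), for one of these $\sigma=\pi_i\in\bS_m$ there is an order-preserving injection $\iota\colon I_\sigma\to I_\pi$ with
\[
\Delta_\pi=\iota(\Delta')\sqcup\Delta'',
\]
where $\Delta'\in\supp(a_\sigma)$ and $\Delta''$ lies in the support of some element of $\cA$.

Third, $\iota$ sends each kind of $\Delta_\sigma$ to the same kind of $\Delta_\pi$. Indeed, the weights of $\Delta'$ and $\Delta''$ lie in $\Gamma$ and add up to $n\omega$. So the weight of $\Delta'$ is a multiple of $\omega$, and it is $m\omega$, since $\Delta'$ has $m|E|$ letters. Hence $\iota(I_\sigma)$ has as many letters of each kind in $\Delta_\pi$ as $I_\sigma$ has in $\Delta_\sigma$. Both sets are sorted by kinds in each color, and $\iota$ preserves the order.

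Finally, fix $z\in E$ of kind $(\ell,1)$, and define $\varphi\colon[m]\to[n]$ by $\iota(z,s)\in E\times\{\varphi(s)\}$. This map is not constant, because $m>|E|$. By (2), $\iota(E\times\{s\})$ is a union of words of $\Delta_\pi$. So the second letter of the word beginning with $\iota(z,s)$ is $\iota(z_s,s)$ for some $z_s$ of kind $(\ell,2)$, and it also lies in $E\times\{\varphi(s)\}$. Comparing the orders in the kinds $(\ell,1)$ and $(\ell,2)$ gives
\[
s<s'\ \Longrightarrow\ \varphi(s)\le\varphi(s'),\qquad\sigma(s)<\sigma(s')\ \Longrightarrow\ \pi(\varphi(s))\le\pi(\varphi(s')).
\]
Thus, if $\varphi(s)\ne\varphi(s')$, then $\{s,s'\}$ is an inversion of $\sigma$ exactly when $\{\varphi(s),\varphi(s')\}$ is an inversion of $\pi$. Lemma~\ref{lem:trees} gives $i=j$, a contradiction.
\end{proof}

\section{Hilbert series}\label{sec:hilbert}

Put $H_\cM(z_1,\dots,z_r)=\sum_\bn\dim\cM(\bn)\,z^\bn$. A power series is \emph{D-finite} if its partial derivatives span a finite-dimensional space over the rational functions. D-finite series form an algebra that contains the rational power series and is closed under Hadamard products and under identification of variables \cite{Lip}. We first adapt the proof of \cite[Theorem~6.1]{SS-H} to hooks.

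\begin{lemma}\label{lem:hilbert}
If $\cM$ is a finitely generated hook-bounded symmetric module over a finitely generated symmetric algebra, then $H_\cM$ is D-finite.
\end{lemma}

\begin{proof}
First, multiplication cannot lower a Durfee size. So $\cM$ has a finite filtration by symmetric submodules such that, in each quotient, all shapes of a given color have the same Durfee size. These quotients are finitely generated by Proposition~\ref{prop:sym}, so we may assume that $\cM$ is one of them. We write the formulas for one color, with Durfee size $k$. For several colors one takes their product, with separate variables for each color.

Second, let $\chi(x;y)$ be the character of $\cM\{\kk^{k|k}\}$. It is rational, being the multigraded Hilbert series of a finitely generated module. Write $\lambda=(a|b)$ in Frobenius coordinates, and let $m_\lambda$ be its multiplicity in $\cM$. The factorization formula for hook Schur functions \cite[\S6]{BR} gives
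\[
\Phi:=\frac{\prod_{i<j}(x_i-x_j)(y_i-y_j)}{\prod_{i,j}(x_i+y_j)}\,\chi(x;y)=\sum_\lambda m_\lambda\det(x_i^{a_j})\det(y_i^{b_j}).
\]

Finally, for $a,b\in\mathbb N^k$ put $n=\sum_i(a_i+b_i+1)$ and $u(a,b)=n!\big/\prod_ia_i!\,b_i!\,(a_i+b_i+1)$. By the multinomial theorem,
\[
\Psi:=\sum_{a,b}u(a,b)\,x^ay^b=\frac1{\prod_i(x_i+y_i)}\sum_{S\subset[k]}\frac{(-1)^{k-|S|}}{1-\sum_{i\in S}(x_i+y_i)}.
\]
Frobenius' formula $\dim V_{(a|b)}=n!\det\bigl(1/(a_i!\,b_j!\,(a_i+b_j+1))\bigr)$ shows that the alternating sum of $u$ over all rearrangements of $a$ and of $b$ equals $k!\dim V_{(a|b)}$. Hence $k!\,z^{-k}H_\cM(z)$ is the Hadamard product of the rational series $\Phi$ and $\Psi$, with all variables set equal to $z$.
\end{proof}

\begin{theorem}\label{thm:hilbert}
Every finitely generated module over a finitely generated hook-bounded symmetric algebra has a D-finite Hilbert series.
\end{theorem}

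\begin{proof}
By Lemma~\ref{lem:free}, it is enough to show that $H_\cN$ is D-finite for every submodule $\cN$ of a module $\cM$ as in Theorem~\ref{thm:main}. We use the two inductions of its proof, the outer one on the type. By \eqref{eq:sandwich}, it suffices to treat $\cL^\bt\subset\cN\subset\cL$ with $\cL$ and $\bt$ as in $(*)$. If $\bt=\mathbf0$, then $\cN=\cL$, and Lemma~\ref{lem:hilbert} applies. Otherwise cut the smallest color $c$ with $t_c>0$. By \eqref{eq:dim},
\[
H_\cN=H_{\overline\cN}+z_c\,H_{\ini\cN}\big|_{z_{c'}=z_c}.
\]
The first term is D-finite by the induction on the type, and the second by the induction on $\bt$.
\end{proof}

\begin{corollary}
Let $\cI\subset\cS$ be an ideal containing a nonzero symmetric ideal, and fix a monomial ordering of $\cS$. The numbers of permutations of $[n]$ that avoid all leading monomials of $\cI$ satisfy a linear recurrence with polynomial coefficients.
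\end{corollary}

\begin{proof}
These numbers are the dimensions of the components of $\cS/\cI$ \cite[\S4.2]{K}, which is a cyclic module over a hook-bounded symmetric quotient of $\cS$.
\end{proof}

For arbitrary ideals the conclusion is false, even for finitely generated monomial ones, by a theorem of Garrabrant and Pak \cite{GP}.

\section{Positive characteristic}\label{sec:charp}

The proof of Theorem~\ref{thm:main} depends on Proposition~\ref{prop:sym}. In this section we show that this proposition has no analogue in characteristic $p>0$. The properties we need are preserved by extension of scalars, so we take $\kk=\mathbb F_p$.

\subsection{A finite group scheme}
Let $V$ have the basis $v_0,v_1,v_2$, with dual basis $\xi_0,\xi_1,\xi_2$. Let $x,y\in\End V$ vanish on $v_1,v_2$, and let $xv_0=v_1$ and $yv_0=v_2$. Let $H\subset SL(V)$ be the first Frobenius kernel of the group $\{1+\alpha x+\beta y\}\cong\mathbb G_a^2$. An $H$-equivariant map between tensor powers of $V$ commutes with $x$ and $y$, which act by the Leibniz rule.

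\begin{lemma}\label{lem:kronecker}
Every $H$-equivariant map $f\colon V^{\otimes(n+1)}\to V^{\otimes n}$ satisfies $\xi_1^{\otimes n}\bigl(f(v_1^{\otimes(n+1)})\bigr)=0$.
\end{lemma}

\begin{proof}
Work over $\kk[\tau]$, and put $\theta=\tau x+y$. The functional $\xi_1-\tau\xi_2$ vanishes on $\theta V$, so $\varphi=(\xi_1-\tau\xi_2)^{\otimes n}\circ f$ vanishes on the image of $\theta$. This image contains every product of vectors from the span of $v_1,v_2$ in which one factor is $\theta v_0=\tau v_1+v_2$. Hence
\[
\varphi(v_2^{\otimes(n+1)})=(-\tau)^{n+1}\varphi(v_1^{\otimes(n+1)}).
\]
The left-hand side has degree at most $n$ in $\tau$. So $\varphi(v_1^{\otimes(n+1)})=0$, and we set $\tau=0$.
\end{proof}

Let $\cT(I)=V^{\otimes I_1}\otimes(V^*)^{\otimes I_2}$. With the tensor product, this is a symmetric algebra with two colors. Let $0\ne\delta\in\cT(3,3)=\End(V^{\otimes3})$ be the action of $e_3$.

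We will need to cancel factors $\delta$, and for this we use Steinberg modules, as Haboush did in \cite{Hab}. Let $\St_m$ be the simple $SL(V)$-module of highest weight $(p^m-1)\rho$, where $\rho$ is the sum of the fundamental weights, and let $Y^{(m)}$ be the $m$-th Frobenius twist of a module $Y$. We use the following standard facts \cite[II.3, II.4 and II.E]{J}.
\begin{enumerate}
\item[(a)] The tilting $SL(V)$-modules are the direct summands of finite sums of the $\cT(\bn)$.
\item[(b)] $\St_m$ is self-dual and absolutely simple over the $m$-th Frobenius kernel. If $Y$ is tilting, so is $\St_m\otimes Y^{(m)}$.
\item[(c)] For every finite-dimensional $Y$, one has $\operatorname{Ext}^1_{SL(V)}(\St_m\otimes Y,\St_m)=0$ for large $m$.
\end{enumerate}
For (c), note that $\St_m\otimes Y^*$ has a good filtration by the tensor identity and Kempf's vanishing theorem, once $(p^m-1)\rho+\mu$ is dominant for all weights $\mu$ of $Y^*$.

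By (c) with $Y=\cT(3,3)/\kk\delta$, we can fix $m$ so that the map
\begin{equation}\label{eq:split}
\St_m\to\St_m\otimes\cT(3,3),\qquad s\mapsto s\otimes\delta,
\end{equation}
has an equivariant left inverse. Let $G$ be the preimage of $H$ under the $m$-th power of the Frobenius morphism of $SL(V)$. It is a finite group scheme. For $p\ge5$ one may take $m=0$, $\St_m=\kk$ and $G=H$, since $\delta$ has trace $6$.

\subsection{A finitely generated module}
The coordinate ring $\kk[G]$ is spanned by matrix coefficients of positive tensor powers of $V$, because $\det=1$ on $G$. So it is a quotient of a finite sum $Q$ of such powers. It is free of rank one over the group algebra $\kk[G]^*$ \cite[I.8]{J}, and hence it is a direct summand of $Q$. Let $q\in Q$ generate this summand. Then $q$ can be sent to any vector of any $G$-module by an equivariant map. Choose equivariant maps
\[
T_{v_i}\colon Q\to Q\otimes V,\qquad T_{\xi_i}\colon Q\to Q\otimes V^*,\qquad\eta\colon Q\to\kk
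\]
with $T_w(q)=q\otimes w$ for each of the six basis vectors $w$, and with $\eta(q)=1$.

The components of these maps are $G$-invariant elements of $\cT$. Let $\cA\subset\cT$ be the symmetric subalgebra generated by them and by $\id_V\in\cT(1,1)$. It consists of $G$-invariants and contains $\delta$. Let $\cM\subset\cT$ be the symmetric $\cA$-submodule generated by the components of $q$.

\begin{lemma}\label{lem:saturate}
For every $z\in\cT(I)$, we have $z\otimes\delta^{\otimes N}\in\cM$ for all large $N$.
\end{lemma}

\begin{proof}
The tensors $z$ with this property form a symmetric submodule $\cM'\supset\cM$ of $\cT$. We claim that $\cM'$ is closed under the contraction of a factor $V$ with a factor $V^*$. For $w_0,\dots,w_3\in V$ and $\zeta_0,\dots,\zeta_3\in V^*$ we have $\det\bigl(\zeta_i(w_j)\bigr)=0$. Regard this as an equality of multilinear forms in $w_1,w_2,w_3,\zeta_1,\zeta_2,\zeta_3$, and separate the terms containing $\zeta_0(w_0)$. It then expresses $\zeta_0(w_0)\,\delta$ as a signed sum of permutations of $w_0\otimes\zeta_0\otimes\id_V\otimes\id_V$. So, if $z'$ is a contraction of $z$, then $z'\otimes\delta$ is a signed sum of permutations of $z\otimes\id_V\otimes\id_V$. This proves the claim.

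Applying $T_w$ or $\eta$ to some factors of a tensor amounts to multiplying by elements of $\cA$ and contracting. Starting from $q$ and applying the maps $T_w$ repeatedly, we find that $\cM'$ contains the components of $q\otimes z$ for every product $z$ of basis vectors. Applying $\eta$ gives $z\in\cM'$.
\end{proof}

\subsection{The ascending chain}

\begin{theorem}\label{thm:charp}
Over every field of positive characteristic there is a finitely generated symmetric algebra $\cB$ with one color such that $\dim\cB(n)\le2\cdot6^n$, the element $e_7$ is an identity of $\cB$, and $\cB$ has an infinite strictly ascending chain of symmetric ideals.
\end{theorem}

\begin{proof}
First, let $X_n=\St_m\otimes(V^{\otimes n})^{(m)}$. Choose $s\in\St_m$ and $s^*\in\St_m^*$ with $s^*(s)=1$, and put
\[
a_n=s\otimes v_1^{\otimes n}\in X_n,\qquad z_n=s^*\otimes\xi_1^{\otimes n}\in X_n^*.
\]
For a finite-dimensional $G$-module $Y$ let
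\[
F_n(Y)=\{z\in Y:\langle f(z),a_n\rangle=0\text{ for all }f\in\Hom_G(Y,X_n^*)\}.
\]
Every equivariant map $Y\to Y'$ sends $F_n(Y)$ into $F_n(Y')$. Since $v_1$ is $H$-invariant, an equivariant map sends $a_n$ to $a_{n+1}$, and so $F_n(Y)\subset F_{n+1}(Y)$. Taking $f=\id$ shows that $z_n\notin F_n(X_n^*)$. By (b), every $G$-equivariant map $X_{n+1}\to X_n$ has the form $\id\otimes f_0$ with $f_0$ equivariant for $H$. Hence Lemma~\ref{lem:kronecker} gives $z_n\in F_{n+1}(X_n^*)$.

Second, put $\cN_n(I)=\cM(I)\cap F_n(\cT(I))$. Permutations of factors and multiplication by elements of $\cA$ are $G$-equivariant, so the $\cN_n$ form an ascending chain of symmetric submodules of $\cM$. By (a) and (b), there is a split equivariant embedding of $X_n^*$ into a finite sum of components of $\cT$; let $\varphi_i$ be its coordinates. By Lemma~\ref{lem:saturate}, for large $N$ all the tensors $\varphi_i(z_n)\otimes\delta^{\otimes N}$ lie in $\cM$, and hence in $\cN_{n+1}$. Using the left inverse of the embedding once and that of \eqref{eq:split} $N$ times, we get an equivariant map that sends this tuple of tensors back to $z_n$. So they do not all lie in $\cN_n$, and $\cN_n\ne\cN_{n+1}$.

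Finally, $\cM(\varnothing)=0$, so $\cA\oplus\cM$ with $\cM\cdot\cM=0$ is a finitely generated symmetric algebra in which the $\cN_n$ are ideals. For a set $I$ with one color, let $\cB(I)$ be the direct sum of the components of $\cA\oplus\cM$ over all decompositions $I=I_1\sqcup I_2$. Then $\cB$ is finitely generated, and the $\cN_n$ give a strictly ascending chain of its symmetric ideals. As a representation of $\bS_n$, $\cB(n)$ embeds into two copies of $(V\oplus V^*)^{\otimes n}$. This gives the bound and the identity.
\end{proof}

A bishuffle example is obtained by placing $\cB(I_1)$ on $(I_1,I_2)$ whenever $|I_1|=|I_2|$, with the trivial action in the second color. It is not a quotient of $\cS$, so the following question remains.

\begin{problem}
Is $\cS/(e_k)$ Noetherian for every $k$ over a field of positive characteristic?
\end{problem}

\end{document}
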